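\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ws}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\ti}[1]{\mathtt{#1}}

\title{The 11 Wang tiles of Jeandel and Rao, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the three sets of 11 Wang tiles of Jeandel and Rao, including the one on 4 colors, are aperiodic. The Fibonacci recursion behind these sets is already visible in single rows of tiles, and starting it there removes every machine computation from the proof. We do not reprove the companion result, obtained by exhaustive search, that 10 tiles are not enough.
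\end{abstract}

A Wang tile is a unit square with a color on each side. Copies of the tiles are placed on the grid, without rotation, so that touching sides agree. A finite set of tiles is aperiodic when it tiles the plane and none of its tilings has a period.

Jeandel and Rao~\cite{JR} exhibited three aperiodic sets of 11 tiles, one of which has only 4 colors. In this article we prove their theorem \cite[Theorem~3]{JR} again, for all three sets. Both the existence of tilings and the absence of periods are established, and no outside result is used apart from compactness.

They also showed that 11 is optimal \cite[Theorem~1]{JR}. That half of their work is a search of about 23 CPU years. We have no simplification of it to offer, and we do not use it.

Section~\ref{sec:history} compares our argument with earlier ones. The tiles and the plan of the proof are in Section~\ref{sec:sketch}, and the proof occupies Sections~\ref{sec:base} to~\ref{sec:end}.

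\section{Earlier work}\label{sec:history}

\subsection{Small aperiodic sets}

Wang~\cite{Wang} conjectured in 1961 that aperiodic sets do not exist, and Berger~\cite{Berger} built the first one. In 1996, Kari~\cite{Kari} reached 14 tiles and Culik~\cite{Culik} 13. The sets of Jeandel and Rao date from 2015. Three colors are too few, by a theorem of Chen, Hu, Lai and Lin~\cite{CHLL}.

\subsection{Proofs for the 11 tiles}

The original proof has two stages. The first computes products of transducers, checks that 21 of them are empty, and simplifies others until three transducers $T_0,T_1,T_2$ emerge. The second shows that these begin a family satisfying $T_{n+3}=T_{n+1}\circ T_n\circ T_{n+1}$.

Labb\'e later described a minimal subshift of the tilings, through a chain of twelve recodings found largely by computer~\cite{LabSub} and through a polygonal partition of a torus~\cite{LabMar}. This subshift does not contain all the tilings, because some of them have fault lines. In 2026, Kari, Labb\'e and Mostert~\cite{KLM} gave a short density criterion for non-periodicity. They apply it to a set of 20 tiles taken from Labb\'e's chain \cite[Theorem~5.10]{KLM}, which encodes that same subshift.

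Our proof is closest to the original one, and we keep the skeleton of its second stage. The recursion, the names $\beta,\gamma,\delta,\eps,\omega$, the five blocks of Lemma~\ref{lem:blocks} and the statement of Proposition~\ref{prop:five} all come from~\cite{JR}. So do the ideas of comparing the second set with the first by replacing exceptional rows, and the third with the first by a shift.

What is new is to replace the transducers by partitions of a line into intervals with marked endpoints. In this form the recursion is a comparison of a few lengths, and it remains valid \emph{three levels below} $T_0$. At those levels the objects are just one, two or three rows of the original tiles, so the first stage disappears.

\section{Preliminaries}

\subsection{Wang tiles}

We write $s|n$ for a horizontal sequence of tiles with bottom word $s$ and top word $n$. A \emph{row} is a biinfinite such sequence, and a \emph{line} is the boundary between two rows. By compactness, a set that tiles arbitrarily many consecutive rows tiles the plane. The next lemma is folklore.

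\begin{lemma}\label{lem:per}
If a Wang set has a tiling with a nonzero period, then it has a tiling with a nonzero horizontal period.
\end{lemma}

\begin{proof}
We may assume that the period is $(u,v)$ with $v>0$. Tilings with this period correspond to sequences of columns of height $v$, under constraints that only involve columns at distance at most $|u|+1$. Some window of $|u|+1$ columns occurs twice. Repeat the segment running from the start of one occurrence to the start of the other.
\end{proof}

\subsection{Strips}

A \emph{marking} is a set of integers, the \emph{marks}, each labeled $\mS$ (short) or $\mL$ (long). Markings and biinfinite words are considered up to translation. A \emph{gap} is the interval between two consecutive marks.

Let $(p_0,q_0)=(1,2)$ and $(p_{n+1},q_{n+1})=(q_n,p_n+q_n)$. We write $p,q$ for $p_n,q_n$. These numbers are coprime and $p<q\le 2p$. Moreover $q<2p$ for $n\ge1$, $\;3p<2q$ for $n\ge2$, and $q\ge8$ for $n\ge3$.

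A \emph{strip of level $n$} is a partition of the real line into intervals with integer endpoints, called \emph{pieces}, of the following kinds. Positions are measured from the left end of the piece.
\[
\begin{array}{c|c|l|l}
\text{piece}&\text{length}&\text{bottom mark}&\text{top mark}\\\hline
\delta&q&\mL\text{ at the left end}&\\
\eps&p&\mS\text{ at the left end}&\\
\gamma&q&&\mL\text{ at the right end}\\
\beta&p&&\mS\text{ at the right end}\\
\omega&2p&\mS\text{ at }q-p&\mS\text{ at }3p-q
\end{array}
\]
There are two restrictions: $\omega$ is allowed only when $n\ge3$, and when $n=0$ every $\beta$ must directly follow a $\delta$. A strip \emph{joins} its bottom marking to its top marking. It is \emph{plain} if it contains no $\omega$.

A half-turn of the plane preserves the table. It exchanges top and bottom, reverses the order of the pieces, and swaps $\delta\leftrightarrow\gamma$ and $\eps\leftrightarrow\beta$. This is what we mean by \emph{symmetry}.

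For $n\ge3$, the strips of level $n$ play the part of the transducer $T_{n-3}$ of~\cite{JR}.

\section{The three sets -- Proof sketch}\label{sec:sketch}

The set $\ws$ consists of the following tiles.
\[
\begin{array}{l|ccccccccc|cc}
&\ti a&\ti b&\ti c&\ti d&\ti e&\ti f&\ti g&\ti h&\ti i&\ti x&\ti y\\\hline
\text{west} &0&0&1&1&1&3&3&3&3&2&2\\
\text{east} &0&3&0&1&3&0&1&1&3&2&2\\
\text{south}&1&2&2&4&2&1&1&2&3&1&0\\
\text{north}&0&1&2&2&3&1&1&2&1&4&2
\end{array}
\]
The set $\ws'$ is obtained by changing the color $4$ to $0$, so it has 4 colors. The set $\ws''$ is obtained from $\ws$ by changing the west and east colors of $\ti d$ to $3$.

\begin{theorem}[Jeandel and Rao]\label{thm:main}
The Wang sets $\ws$, $\ws'$ and $\ws''$ are aperiodic.
\end{theorem}

The proof for $\ws$ goes as follows.
\begin{itemize}
\item A tiling is a stack of strips of levels $0$, $1$ and $2$ (Section~\ref{sec:base}).
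\item Three consecutive strips of levels $n+1,n,n+1$ merge into one strip of level $n+3$, and every plain strip of level $n+3$ splits in this way (Section~\ref{sec:rec}).
\item Repeated merging produces arbitrarily long pieces, which rules out a period. Repeated splitting produces arbitrarily many rows, which gives a tiling (Section~\ref{sec:end}).
\end{itemize}
The sets $\ws'$ and $\ws''$ are then reduced to $\ws$ by local arguments.

\section{From $\ws$ to levels $0,1,2$}\label{sec:base}

We encode a marking $M$ by a word in two ways.
\begin{itemize}
\item $M^-$ has a $3$ at each $\mS$, a $1$ at each $\mL$, and $2$ elsewhere.
\item $M^+$ has a $2$ at each $\mS$, a factor $23$ starting at each $\mL$, and $1$ elsewhere. We use it only when no two marks are adjacent.
\end{itemize}
Either word determines $M$.

\begin{proposition}\label{prop:base}
\emph{(a)} Every tiling by $\ws$ yields markings $(M_k)_{k\in\Z}$ such that $M_k$ is joined to $M_{k+1}$ by a strip of level $1$ for odd $k$, and of level $0$ or $2$ for even $k$. A horizontal period of the tiling is a period of each $M_k$.

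\emph{(b)} Suppose a strip of level $n\le2$ joins $M$ to $N$. Then some stack of rows of $\ws$ has bottom and top words $M^-$ and $N^+$ if $n$ is even, and $M^+$ and $N^-$ if $n$ is odd.
\end{proposition}

\subsection{Four kinds of rows}

A row either contains only the tiles $\ti x,\ti y$, and is called a \emph{separator}, or contains neither of them. The north and south colors of these two tiles show that separators are never adjacent. Any other row is called \emph{first} if it lies directly above a separator, \emph{last} if it lies directly below one, and \emph{middle} if it does neither. The colors $4$ and $0$ confine $\ti d$ to first rows and $\ti a$ to last rows.

A first row has south colors $2$ and $4$, so it uses only $\ti b,\ti c,\ti d,\ti e,\ti h$. Cut at the side color $1$, it is a concatenation of
\begin{equation}\label{eq:first}
\ti d=4|2,\qquad \ti{eh}=22|32,\qquad \ti{cbh}=222|212.
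\end{equation}

A last row has north colors $0$ and $1$, so it uses only $\ti a,\ti b,\ti f,\ti g,\ti i$. In fact $\ti g$ is absent, since none of these tiles can follow it. Every $2$ in the bottom word is therefore preceded by a $1$. If that word avoids $33$, then the row, cut at the side color $0$, is a concatenation of
\begin{equation}\label{eq:last}
\ti a=1|0,\qquad \ti{bf}=21|11,\qquad \ti{bif}=231|111.
\end{equation}

A middle row, cut at the side color $3$, is a concatenation of
\[
\begin{array}{lll}
I=\ti i=3|1,\quad& F=\ti{fb}=12|11,\quad& G=\ti{gcb}=122|121,\\
H=\ti{he}=22|23,\quad& E=\ti{ge}=12|13,\quad& K=\ti{hcb}=222|221.
\end{array}
\]
Hence its bottom word avoids $11$, $13$ and $323$, and its top word avoids $33$, $222$ and $223$.

\begin{lemma}\label{lem:two}
The lower of two consecutive middle rows is a concatenation of $K$, $HK$, $HI$ and $HG$. There are never three consecutive middle rows.
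\end{lemma}

\begin{proof}
The top word of the lower row avoids $11$, $13$ and $323$. This excludes $F$, $E$ and $HH$. It also forces $I$, $G$ and $K$, whose top words end in $1$, to be followed by $H$ or $K$. So every $I$ or $G$ is preceded by $H$, which gives the first claim.

The bottom word of the lower row is then a concatenation of $222$, $22222$, $223$ and $22122$. It contains $222$ or $223$, so it is not the top word of a middle row.
\end{proof}

By~\eqref{eq:first}, the top word of a first row contains $22$ or $32$. The bottom word of a last row or of a separator contains neither. So the row above a first row is a middle row, and consequently so is the row below a last row. A tiling therefore alternates between \emph{triples} (last row, separator, first row) and groups of one or two middle rows.

In particular, \eqref{eq:last} applies to every last row, and so the top word of a group avoids $13$ and $22$.

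\subsection{The three strips}

We show that single middle rows, triples, and pairs of middle rows are concatenations of the entries in the three lines of the following table, respectively.
\[
\begin{array}{c|llll}
\text{level }0&\eps=3|1&\delta=12|11&\delta\beta=122|121&\gamma=22|23\\
\text{level }1&\eps=21|22&\delta=231|222&\beta=11|32&\gamma=111|212\\
\text{level }2&\eps=223|111&\delta=22122|11111&\beta=222|121&\gamma=22222|11123
\end{array}
\]

\paragraph{Case of one middle row.}
The top word avoids $13$ and $22$, so $E$ and $K$ are absent. The entries are $I$, $F$, $G$ and $H$.

\paragraph{Case of a triple.}
Consider the binary word below the separator. By~\eqref{eq:last} it is cut into factors $0$, $11$ and $111$. The separator turns $1$ into $4$ and $0$ into $2$, so by~\eqref{eq:first} the word is also cut into factors $1$, $00$ and $000$. Together, these cut it into $11$, $111$, $00$ and $000$. Listed from bottom to top, the tiles at these factors are
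\[
(\ti{bf},\ti{xx},\ti{dd}),\quad(\ti{bif},\ti{xxx},\ti{ddd}),\quad
(\ti{aa},\ti{yy},\ti{eh}),\quad(\ti{aaa},\ti{yyy},\ti{cbh}),
\]
and these rectangles give the four entries.

\paragraph{Case of two middle rows.}
The factors $HI$, $HG$, $K$, $HK$ of the lower row have top words $231$, $23121$, $221$, $23221$. Moving each cut one step to the left turns them into $123$, $12312$, $122$, $12322$. The upper row contains no $E$. It is cut before each $1$ of its bottom word and on both sides of each $3$. So it reads these four words by $FI$, $FIF$, $G$, $FIH$. This gives the four entries, with the top word displaced by one step.

\begin{proof}[Proof of Proposition~\ref{prop:base}]
The entries have the lengths of the pieces they are named after. Read bottom words as $M^-$ and top words as $N^+$ at levels $0$ and $2$, and as $M^+$ and $N^-$ at level $1$. Then each entry carries exactly the marks that its name prescribes. A top mark is always on the second-to-last letter. A bottom mark is on the first letter at levels $0$ and $1$, and on the third letter at level $2$. These offsets only translate the markings, so (a) follows.

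For (b), in each of the three cases the side colors at the cuts do not depend on the entry. Hence every concatenation of entries is realized by tiles.
\end{proof}

\section{From levels $n,n+1,n+2$ to $n+1,n+2,n+3$}\label{sec:rec}

In this section we prove the following.

\begin{proposition}\label{prop:merge}
If $M_0,M_1,M_2,M_3$ are joined successively by strips of levels $n+1$, $n$, $n+1$, then a strip of level $n+3$ joins $M_0$ to $M_3$. Conversely, every plain strip of level $n+3$ arises in this way from three plain strips.
\end{proposition}

Call the three strips lower, central and upper, and translate them so that their common markings coincide (Figure~\ref{fig:block}). Throughout, $p=p_n$ and $q=q_n$. The restriction at level $0$ is used only through its consequence that $\eps\beta$ does not occur, so we may argue by symmetry.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.3cm,y=.9cm]
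\foreach \a/\b/\y/\n in {0/13/0/\delta,13/21/0/\beta,21/34/0/\gamma,
0/8/1/\delta,8/13/1/\beta,13/21/1/\gamma,21/26/1/\eps,26/34/1/\gamma,
0/13/2/\delta,13/21/2/\eps,21/34/2/\delta}
{\draw (\a,\y) rectangle node{$\n$} (\b,\y+1);}
\foreach \a/\y/\m in {0/0/L,0/1/L,21/1/S,34/1/L,0/2/L,13/2/S,21/2/L,34/2/L}
{\node[circle,draw,fill=white,inner sep=1pt,font=\scriptsize] at (\a,\y) {$\mathsf{\m}$};}
\foreach \y in {0,1,2,3} {\node at (-3,\y) {$M_{\y}$};}
\end{tikzpicture}
\caption{Strips of levels $n+1,n,n+1$ forming a piece $\delta$ of level $n+3$.}
\label{fig:block}
\end{figure}

The whole argument consists in measuring the gaps of $M_1$ from both sides. In the lower strip, the short and long pieces have lengths $q$ and $p+q$. A piece $\omega$ of that strip has length $2q$, with its top mark at $2q-p$. So a gap of $M_1$ has length
\begin{equation}\label{eq:gap}
\ell=t+r+h,
\end{equation}
where, with all pieces taken in the lower strip:
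\begin{itemize}
\item $t=p$ if the left mark comes from an $\omega$, and $t=0$ otherwise;
\item $r$ is the total length of the pieces $\eps$ and $\delta$ inside the gap, a sum of terms $q$ and $p+q$;
\item $h=q$, $p+q$ or $2q-p$, according as the right mark comes from $\beta$, $\gamma$ or $\omega$.
\end{itemize}

\begin{lemma}\label{lem:runs}
In the central strip, two adjacent pieces from $\{\delta,\eps\}$ form the word $\delta\eps$, and two adjacent pieces from $\{\beta,\gamma\}$ form the word $\beta\gamma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gap}, every gap has length at least $q$, and at least $p+q$ if it ends at an $\mL$. This excludes $\eps\eps$, $\eps\delta$ and $\delta\delta$. The second claim is symmetric.
\end{proof}

\begin{lemma}\label{lem:omega}
The three strips are plain.
\end{lemma}

\begin{proof}
Suppose the central strip contains an $\omega$, so that $q\ge8$. By~\eqref{eq:gap}, every gap has length $up+vq$ with $u\ge-1$ and $v\ge1$. This cannot equal $jp$ or $jp-q$ with $j\le4$, for then $q$ would divide $j-u$, with $0<j-u\le5$.

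Now an $\omega$ followed by $\delta$, $\eps$ or $\omega$ creates a gap of length $3p-q$ or $2p$. So every $\omega$ is followed by $\beta$ or $\gamma$ and, by symmetry, preceded by $\delta$ or $\eps$. By Lemma~\ref{lem:runs}, after an $\omega$ come $\beta$, $\gamma$ or $\beta\gamma$, and then $\delta$ or $\eps$. This creates a gap of length $4p-q$, $3p$ or $4p$, which is impossible.

So the central strip is plain. By Lemma~\ref{lem:runs}, $M_1$ has marks arbitrarily far in both directions, and the central pieces covering a gap form one of these words:
\begin{equation}\label{eq:words}
\begin{array}{l|cccccc}
\text{word}&\delta&\eps\beta&\delta\beta\text{ or }\eps\gamma&\delta\gamma&\eps\beta\gamma&\delta\beta\gamma\\\hline
\text{length}&q&2p&p+q&2q&2p+q&p+2q
\end{array}
\end{equation}
For $n\ge1$, these lengths are strictly increasing.

Suppose now that the lower strip contains an $\omega$. Then $n\ge2$, so $3p<2q<4p$. For the gap ending at its top mark, $\ell\le p+2q$ gives $t+r\le2p$. Thus $(t,r)$ is $(0,0)$, $(0,q)$ or $(p,0)$, and $\ell$ is $2q-p$, $3q-p$ or $2q$. The first two values are not in~\eqref{eq:words}, because
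\[
2p<2q-p<p+q\qquad\text{and}\qquad 2p+q<3q-p<p+2q.
\]
In the third case the gap is covered by $\delta\gamma$ and starts at an $\mL$, whereas $t=p$ says that it starts at an $\mS$. So the lower strip is plain, and by symmetry so is the upper one.
\end{proof}

We now have $t=0$ and $\ell\le p+2q$. By~\eqref{eq:gap}, a gap ending at an $\mS$ has $r\in\{0,q,p+q\}$, and a gap ending at an $\mL$ has $r\in\{0,q\}$. In particular $\ell\in\{q,\,p+q,\,2q,\,p+2q\}$. Compare with~\eqref{eq:words}. The words $\eps\beta$ and $\eps\beta\gamma$ are excluded, by their lengths if $n\ge1$ and by definition if $n=0$.

What remains is the left half of Table~\ref{tab:gaps}. It lists the possible factors of the central strip from one piece of $\{\delta,\eps\}$ to the next, both included. The right half follows by symmetry, and lists the factors from one piece of $\{\beta,\gamma\}$ to the next.

\begin{table}[ht]
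\[
\begin{array}{l|c|c|c||l|c}
\text{factor}&\ell&\text{lower pieces}&\text{mark of }M_0&\text{factor}&\text{mark of }M_3\\\hline
\delta\eps&q&\beta&&\beta\gamma&\\
\delta\gamma\eps&2q&\eps\beta&\mS&\beta\delta\gamma&\mS\\
\delta\beta\gamma\eps&p+2q&\delta\beta&\mL&\beta\delta\eps\gamma&\mL\\
\delta\beta\delta,\ \eps\gamma\delta&p+q&\gamma&&\gamma\eps\gamma,\ \gamma\delta\beta&\\
\delta\beta\gamma\delta&p+2q&\eps\gamma&\mS&\gamma\delta\eps\gamma&\mS
\end{array}
\]
\caption{A mark of $M_0$ lies at the left end of the factor, and a mark of $M_3$ at its right end. These two markings have no other marks.}
\label{tab:gaps}
\end{table}

\begin{lemma}\label{lem:blocks}
The central strip is a concatenation of the blocks
\[
\delta\beta\gamma,\qquad\delta\beta\gamma\eps\gamma,\qquad\delta\eps\gamma,\qquad
\delta\beta\delta\eps\gamma,\qquad\delta\beta\delta\gamma\eps\gamma.
\]
\end{lemma}

\begin{proof}
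By Table~\ref{tab:gaps}, every $\eps$ is followed by $\gamma\delta$ and every $\beta$ is preceded by $\gamma\delta$. Each listed factor contains $\eps$ or $\beta$, so $\gamma\delta$ occurs arbitrarily far in both directions. Cut in the middle of each occurrence.

By the right half of the table, a block starts with $\delta\eps$ or $\delta\beta$. By the left half, $\delta\beta$ extends to $\delta\beta\gamma\delta$, $\delta\beta\gamma\eps$ or $\delta\beta\delta$. By the right half, $\delta\beta\delta$ is followed by $\eps$ or $\gamma$, and in the second case the left half forces $\delta\beta\delta\gamma\eps$. Since every $\eps$ is followed by $\gamma\delta$, the five blocks result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
Put $P=p_{n+3}=p+2q$ and $Q=q_{n+3}=2p+3q$. Each block is preceded by $\gamma$ and followed by $\delta$, so Table~\ref{tab:gaps} gives the outer marks that belong to it:
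\[
\begin{array}{l|c|l|l|c}
\text{block}&\text{length}&\text{mark of }M_0&\text{mark of }M_3&\text{new piece}\\\hline
\delta\beta\gamma\eps\gamma&Q&\mL\text{ at the left end}&&\delta\\
\delta\beta\gamma&P&\mS\text{ at the left end}&&\eps\\
\delta\beta\delta\eps\gamma&Q&&\mL\text{ at the right end}&\gamma\\
\delta\eps\gamma&P&&\mS\text{ at the right end}&\beta\\
\delta\beta\delta\gamma\eps\gamma&2P&\mS\text{ at }p+q=Q-P&\mS\text{ at }p+3q=3P-Q&\omega
\end{array}
\]
This is the definition of a strip of level $n+3$.

Conversely, take a plain strip of level $n+3$ and replace each piece by its block. Every $\beta$ now follows a $\delta$, so the result is a plain strip of level $n$. Its factors from one bottom-marked piece to the next, and from one top-marked piece to the next, are all in Table~\ref{tab:gaps}. Covering each bottom gap with the lower pieces listed there builds the lower strip, and the upper strip is built symmetrically. The outer markings are those of the strip we started from.
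\end{proof}

\section{End of the proof}\label{sec:end}

\subsection{Aperiodicity of $\ws$}

\begin{proposition}\label{prop:five}
Five consecutive strips cannot have levels $n+1,n,n+1,n,n+1$.
\end{proposition}

\begin{proof}
Consider the marking between the third and the fourth strip. By Lemma~\ref{lem:blocks} and~\eqref{eq:words}, applied to the last three strips, it has a gap of length at most $p_n+2q_n$ that ends at an $\mL$. But it is also the top marking of the strip of level $n+3$ obtained by merging the first three. There, a gap ending at an $\mL$ contains a whole piece $\gamma$, of length $2p_n+3q_n$.
\end{proof}

\paragraph{No tiling is periodic.}
By Lemma~\ref{lem:per}, it suffices to exclude a horizontal period $m>0$. Suppose a tiling has one. We claim that for every $n$ there is a biinfinite stack of strips whose markings all have period $m$, and whose levels lie in $\{n,n+1,n+2\}$ and alternate in parity.

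For $n=0$ this is Proposition~\ref{prop:base}(a). Given such a stack for $n$, parity forces both neighbors of a strip of level $n$ to have level $n+1$. By Proposition~\ref{prop:five}, these groups of three strips are disjoint. Merge each of them into a strip of level $n+3$. The parities still alternate and no new marking appears, so we have a stack for $n+1$.

Take $n$ with $p_n>m$. In a strip of level at least $n$, two marks on the same side are at least $p_n$ apart. So the markings of period $m$ in our stack are all empty. This is absurd, since every piece carries a mark.

\paragraph{There is a tiling.}
We claim that Proposition~\ref{prop:base}(b) holds for plain strips of every level $n$, with a stack of at least $n/3$ rows. This is known for $n\le2$. A plain strip of level $n+3$ splits into plain strips of levels $n+1,n,n+1$. Their parities alternate, so the three corresponding stacks have the same word along each common marking, and can be piled up. As $n+3$ and $n+1$ have the same parity, the outer words are the required ones.

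Plain strips exist at every level, for instance the one made only of pieces $\delta$. So $\ws$ tiles arbitrarily many rows, and hence the plane.

\subsection{Aperiodicity of $\ws'$}

Changing $4$ to $0$ in a tiling by $\ws$ gives a tiling by $\ws'$. It remains to turn a horizontally periodic tiling by $\ws'$ into one by $\ws$. We keep the names of the tiles, so that now $\ti x=1|0$ and $\ti d=0|2$.

Suppose a line contains a $0$, and the two rows along it are both separators or both non-separators. Then the whole line is $0$. For two separators, this is because $0$ is the only color they can share. For two non-separators, the $0$ has $\ti a$ below it and $\ti d$ above it. The next tile below is $\ti a$ or $\ti b$, with north color $0$ or $1$. The next tile above is $\ti c$, $\ti d$ or $\ti e$, with south color $0$ or $2$. So the next letter is again $0$, and by periodicity all letters are.

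If a line is entirely $0$, the line below it is entirely $1$ and the line above it is entirely $2$. Replace the row below it by a row of tiles $\ti a$, and the row above it by a row of tiles $\ti y$. These replacements concern disjoint rows and change no line. Afterwards, every line containing a $0$ touches exactly one separator.

Finally, change $0$ to $4$ on each line that has a separator below it. This changes the $0$ of every $\ti x$ and $\ti d$, and of no $\ti a$ or $\ti y$. We obtain a horizontally periodic tiling by $\ws$, which does not exist. By Lemma~\ref{lem:per}, $\ws'$ is aperiodic.

\subsection{Aperiodicity of $\ws''$}

The modified tile $\ti d$ still occurs only in first rows. A first row, cut at the side color $3$, is now a concatenation of
\[
\ti d=4|2,\qquad \ti{he}=22|23,\qquad \ti{hcb}=222|221.
\]
The bottom words are those of~\eqref{eq:first}, and the top words are those of~\eqref{eq:first} with the final $2$ moved to the front. So the first rows of $\ws''$ have the same bottom words as those of $\ws$, with the top words translated by one step. Words and markings were only considered up to translation. Hence Proposition~\ref{prop:base} holds for $\ws''$, and the rest of the proof applies unchanged. This completes the proof of Theorem~\ref{thm:main}.\qed

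\subsection{Remarks}

Jeandel and Rao note that their formula for $T_n$ fails at $n=-1$, and ask whether the recursion can be run directly on the 11 tiles \cite[Section~7.4]{JR}. Proposition~\ref{prop:base} does this. They read the marks on the binary line below each separator. We read them on the two lines that bound each triple, which turns the triple itself into a strip.

The piece $\omega$ is needed only because merging three strips does not, by itself, exclude the fifth block. Lemma~\ref{lem:omega} disposes of it at a later merge.

\section{Conclusion}

The aperiodicity of the three sets comes down to the description of their rows in Section~\ref{sec:base} and to the single formula~\eqref{eq:gap} for the length of a gap. The optimality of the numbers 11 and 4 is not reproved here. It still rests on the search in~\cite{JR} and on~\cite{CHLL}.

\end{document}
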